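\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\epsilon}
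\newcommand{\Fo}{{F^\circ}}
\newcommand{\Eo}{{E^\circ}}
\newcommand{\oFo}{{\ol F{}^\circ}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Generic Serre--Tate expansions]{Generic Serre--Tate expansions and joint unlikely almost intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qiu's theorem on CM points and Hecke orbits that $p$-adically approach a formal subscheme of a product of ordinary Siegel formal moduli schemes. We expand the equations of the subscheme in Serre--Tate coordinates at a generic point, and show that approximate zeros of the expansions produce an exact zero. Only classical Serre--Tate theory and commutative algebra are used. The argument needs no bound on ramification and applies to whole isogeny classes. The same method gives Qiu's two theorems on linearity, without the unibranch hypothesis.
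\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Unlikely intersections on the ordinary locus}

According to the conjectures of Andr\'e--Oort and Andr\'e--Pink, an irreducible subvariety of a Shimura variety is totally geodesic once it has a dense set of CM points, or a dense set of points from one Hecke orbit. On the ordinary locus, the work of Moonen \cite{Moo} shows that the $p$-adic counterpart of being totally geodesic is being linear in Serre--Tate coordinates.

Over a $p$-adic field, one may also consider special points that merely come close to a subvariety. For torsion points this is the problem of Tate and Voloch, surveyed in \cite{Vol}. For ordinary CM points it was treated by Habegger \cite{Hab} on powers of the modular curve, and by Qiu \cite{Qiu23} on products of Siegel moduli spaces.

In \cite{Qiu}, Qiu brought these themes together. That paper proves two theorems on linearity, and a theorem on ``joint unlikely almost intersections'' in which CM points and Hecke orbits occur simultaneously. We know of no other proofs. Our main purpose is to give a short proof of the last theorem, in a stronger form. The other two follow by the same method.

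\subsection{Linearity}

Let $k=\ol\BF_p$ and $W=W(k)$. Let $F$ be a finite extension of $W[1/p]$, with valuation ring $\Fo$ and uniformizer $\varpi$. Let $\fS$ be the ordinary Siegel formal moduli scheme over $W$, with a fine level structure prime to $p$. Let $\fX$ be a power of $\fS$, and $N$ its relative dimension. Formal subschemes are locally closed, and dimension means Krull dimension.

For $x\in\fX(k)$, the formal completion $\fX_x$ is a formal torus. Let $\fT\subset\fX_x$ be a formal subtorus, possibly trivial, and let $h\in\fX_x(\Eo)$ with $E/F$ finite. The \emph{translated formal subtorus} $h\fT$ is the schematic image of
\[
\fT_{\Eo}\to\fX_{x,\Fo},\qquad t\mapsto ht.
\]
It is integral and flat over $\Fo$, and its reduced special fiber is $\fT_k$. A formal subscheme $\fV\subset\fX_\Fo$ is \emph{weakly linear at} $x\in\fV(k)$ if $\fV_x$ is a finite union of translated formal subtori. It is \emph{weakly linear} if this holds at all of its $k$-points.

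\begin{thm}\label{AL}
Let $\fU\subset\fX$ be open and $x\in\fU(k)$. Let $\xi\fT$ be the translate of a formal subtorus of $\fX_x$ by a torsion point. Then the smallest closed formal subscheme $\fV\subset\fU_\Fo$ through which $\xi\fT$ factors is weakly linear. More precisely, every $\fV_z$ is a finite union of torsion translates of formal subtori of dimension $\dim\fV$.
\end{thm}

\begin{thm}\label{spread}
Let $\fV\subset\fX_\Fo$ be flat over $\Fo$, with $\fV_k$ irreducible. Let $x,z\in\fV(k)$.

(1) If $\fV_x$ contains a translated formal subtorus of dimension $\dim\fV$, then so does $\fV_z$.

(2) If $\fV_k$ has no embedded points and $\fV$ is weakly linear at $x$, then $\fV_z$ is a finite union of translated formal subtori of dimension $\dim\fV$.
\end{thm}

These contain \cite[Theorems 1.2.2 and 1.2.3]{Qiu}. There, the first theorem requires $\fV_k$ to be unibranch and without embedded points, and the second requires it to be connected and unibranch.

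\subsection{Almost intersections}

Let $\fX=\fS^{d+d'}$ and let $\fV\subset\fX_\Fo$ be a formal subscheme. For $\ep>0$, let $\fV_\ep$ be the set of $P\in\fX(\oFo)$ that reduce into $\fV_k$ and satisfy $|f(P)|\le\ep$ for all local equations $f$ of $\fV$. Let $\CM\subset\fS(\oFo)$ be the set of CM points. For $i=1,\dots,d$, let $O_i\subset\fS(\oFo)$ be a set of points whose abelian varieties are all isogenous over $\ol F$. Put
\[
\Gamma=O_1\times\dots\times O_d\times\CM^{d'}.
\]
Let $Z_\ep\subset\fV_k$ be the reduced Zariski closure of the reduction of $\fV_\ep\cap\Gamma$. Since $\fV_k$ is noetherian, $Z_\ep$ is constant for small $\ep$. We denote this constant value by $Z_0$. The main theorem is the following.

\begin{thm}\label{main}
For every $x\in Z_0(k)$, there are finitely many translated formal subtori $h_j\fT_j$ such that
\[
Z_{0,x}\subset\bigcup_j h_j\fT_j\subset\fV_x
\]
as closed formal subschemes. If $x$ is not an isolated point of $Z_0$, all the $\fT_j$ can be taken nontrivial.
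\end{thm}

In \cite{Qiu}, each $O_i$ is a Hecke--Frobenius orbit. This is an orbit under the prime-to-$p$ Hecke correspondences and the canonical lift of Frobenius, applied forward and backward. Such an orbit lies in an isogeny class, so Qiu's theorem is a special case.

\begin{cor}[{\cite[Theorem 1.3.2]{Qiu}}]\label{qiu}
(1) Fix $e\geq1$, and let $\Gamma_e$ consist of the points of $\Gamma$ of degree at most $e$ over $F$. Suppose that a closed subscheme $Z\subset\fV_k$ lies, for each $\ep>0$, in the reduced Zariski closure of the reduction of $\fV_\ep\cap\Gamma_e$. Then for every $x\in Z(k)$, some union of translated formal subtori lies between $Z_x$ and $\fV_x$.

(2) Suppose that each $Z_\ep$ contains an irreducible component of $\fV_k$. Then $\fV_x$ contains a translated formal subtorus for all $k$-points $x$ of some nonempty open subscheme of $\fV_k$.
\end{cor}

\begin{proof}
In (1), $Z$ is a closed subscheme of $Z_0$. In (2), $Z_0$ contains an irreducible component of $\fV_k$, and we take the complement of the other components.
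\end{proof}

\begin{rmk}
(1) By convention, the subtori in \cite{Qiu} are nontrivial. Theorem \ref{main} provides nontrivial subtori except at isolated points of $Z_0$. That exception is necessary, also in \cite{Qiu}, because $\fV$ may be a single point of $\Gamma$.

(2) For full Hecke orbits, Theorem \ref{main} is the local form of \cite[Conjecture 1.3.1]{Qiu} that is formulated after that conjecture. The conjecture is thereby reduced to the Ax--Lindemann statement \cite[Conjecture 1.2.1]{Qiu}, which we prove only for torsion translates.
\end{rmk}

\subsection{Structure and strategy}

Let $Z$ be an irreducible component of $Z_0$, with geometric generic point $\eta$. A function $f$ on $\fX$ has a Serre--Tate expansion $f_x$ at each closed point $x$ of $Z$, and also an expansion $f_\eta$ at $\eta$. In Section \ref{expansions} we prove the formula
\[
f_\eta(q)=f_x([b]q),
\]
where $[b]$ is the Teichm\"uller lift of the generic point of a formal branch of $Z$ at $x$. We also show that the closure of $[b]$ is a formal subtorus. It follows that a single common zero $h$ of the $f_\eta$, for $f$ in the ideal of $\fV$, gives the required translated subtori at all points of $Z$ at once.

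Section \ref{linearity} deduces Theorems \ref{AL} and \ref{spread}. It is not needed for Theorem \ref{main}.

In Section \ref{zeros} we find $h$. The points of $\Gamma$ near $\fV$ give approximate zeros $h_n$ of specializations of the $f_\eta$. If their ramification is bounded, they lie in a compact group, and $h$ is a limit point. Otherwise their Galois conjugates spread along a one-dimensional subtorus, and this lets us eliminate a variable.

The proofs in \cite{Qiu} use two Igusa towers, a Hecke-equivariant toric action, tilting and Scholze's approximation lemma, and an analysis of branches in pro-\'etale covers. They also rely on de Jong's linearity theorem, Chai's lifting theorem, Serban's formal Manin--Mumford theorem and the reduced fiber theorem. None of these is used here.

Several of our ideas have earlier sources. The expansion $f_\eta$ takes over the role of the toric action in \cite{Qiu}, and the formula above is close in spirit to Chai's global canonical coordinates \cite{Chai}. Witt vectors and Frobenius lifts were applied to approximation by Buium \cite{Bui}, and to canonical lifts in families by Borger and Gurney \cite{BG}. Lemma \ref{torus} is an easy case of formal linearity in the sense of de Jong \cite{dJ}, whose proof also uses logarithmic differentials; see Li \cite{Li} for a general semilinear version. Lemma \ref{kummer} is a form of Boxall's trick \cite{Box}, which is used in \cite{Ser21,Qiu}. Lemma \ref{dickson} is the usual argument with standard bases, and bounding Weierstrass degrees in families by noetherianness is familiar from Denef and van den Dries \cite{DD}. For torsion points in one fixed formal torus, Proposition \ref{exact} follows from results of Monsky \cite{Mon} and Serban \cite{Ser}.

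\section{Serre--Tate expansions}\label{expansions}

\subsection{Serre--Tate theory}

For a ring $R$ of characteristic $p$, let $\sigma$ be the Frobenius of the Witt ring $W(R)$, and $[\,\cdot\,]$ the Teichm\"uller map. Write $q=(q_1,\dots,q_N)$. Let $\phi$ be the endomorphism of $W(R)[[q-1]]$ that acts by $\sigma$ on coefficients and sends $q_i$ to $q_i^p$. A matrix $\gamma\in \mathrm M_N(\BZ_p)$ defines a monomial substitution $q\mapsto q^\gamma$.

Apart from the quasi-projectivity of $\fX_k$, we need three classical facts about $\fX$.

\begin{itemize}
\item[(ST1)] Let $K\supset k$ be an algebraically closed field and $z\in\fX(K)$. The completion of $\fX_{W(K)}$ at $z$ is a formal torus over $W(K)$; see \cite[Theorem 2.1]{Kat} and \cite[\S2]{CO}. A basis $q$ of its character group will be called \emph{coordinates at} $z$. For an affine open $\Spf A\subset\fX$ containing $z$, coordinates give an expansion map
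\[
A\to W(K)[[q-1]],\qquad f\mapsto f_z .
\]
We extend it linearly to $A\otimes_W\Fo$.

\item[(ST2)] The quotient of an ordinary abelian scheme by the multiplicative part of its $p$-torsion defines a $\sigma$-linear lift $\phi$ of the absolute Frobenius to $\fX$. It satisfies $(\phi f)_z=\phi(f_z)$ for $f\in A$; see \cite[4.1]{Kat}.

\item[(ST3)] Let $P\in\fS(\oFo)$, and take coordinates at its reduction. The $\BQ_p$-span of the numbers $\log q_i(P)\in\ol F$ depends only on the isogeny class of $P$. It is zero if $P$ is a CM point.
\end{itemize}

To see (ST3), recall that the $q_i(P)$ generate the same $\BZ_p$-module as the values of the Serre--Tate pairing $q(P;\cdot,\cdot)$. An isogeny $u$ from $P$ to $P'$ extends to the abelian schemes and is bijective on the rational Tate modules of their reductions. It satisfies $q(P;\alpha,u^t\beta)=q(P';u\alpha,\beta)$ by \cite[Theorem 2.1]{Kat}. This gives the first assertion. The coordinates of a CM point are roots of unity \cite{dJN}, which gives the second.

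We also recall that completion of an excellent local ring preserves reducedness, equidimensionality, and the absence of embedded primes \cite[7.8.3]{EGA}.

\subsection{Teichm\"uller points}\label{teich}

Let $B=W[[q-1]]$, and let $D$ be a domain that is a quotient of $B/p$. Let $b\in D^N$ be the image of $q$, and let $\Omega$ be an algebraic closure of $\Frac D$.

We have $W(D)=\varprojlim_n W_n(D/\fm_D^n)$, and $[b_i]-1$ is nilpotent in each term of the limit. So the substitutions
\[
B\to W(D),\ g\mapsto g([b]),\qquad B\to W(D)[[q-1]],\ g\mapsto g([b]q)
\]
are well defined. They commute with Frobenius because $\sigma[b_i]=[b_i]^p$, and they are compatible with changes of coordinates. The residue map $D\to k$ sends $g([b])$ to $g(1)$, and $g([b]q)$ to $g(q)$.

\begin{lem}\label{torus}
The ideal $\fp=\{g\in B:g([b])=0\}$ defines a formal subtorus $\fT_D$ of $\Spf B$, and $\fT_D$ contains $\Spf D$.
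\end{lem}

\begin{proof}
The ideal $\fp$ is prime, since $W(D)\subset W(\Omega)$. It is stable under $\phi$, and its elements vanish in $D$. It remains to see that it defines a subtorus.

Put $\theta_i=q_i\,\partial/\partial q_i$. Let $M\subset W(\Omega)[1/p]^N$ be the subspace spanned by the gradients
\[
\nabla g=\big((\theta_1g)([b]),\dots,(\theta_Ng)([b])\big),\qquad g\in\fp .
\]
From $\theta_i\phi=p\,\phi\,\theta_i$ we get $\nabla(\phi g)=p\,\sigma(\nabla g)$. Hence $\sigma M=M$. The reduced row echelon basis of $M$ is then fixed by $\sigma$, so it has entries in $\BQ_p$. After a change of coordinates in $\GL_N(\BZ_p)$, we may assume that $M$ is spanned by the first $c$ standard basis vectors.

This means that $\theta_i\fp\subset\fp$ for $i>c$. All elements of $\fp$ vanish at $q=1$. By Taylor's formula in the variables $\log q_i$ with $i>c$, we obtain
\[
\fp\subset(q_1-1,\dots,q_c-1).
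\]
On the other hand, $B_\fp$ is regular, so its maximal ideal is generated by $\hgt\fp$ elements of $\fp$. Their gradients span $M$ by the Leibniz rule. Thus $\hgt\fp\ge c$, and the inclusion is an equality.
\end{proof}

\subsection{The generic expansion}\label{generic}

Let $\Spf A\subset\fX$ be an affine open, and $Z$ an integral closed subscheme of its special fiber. Let $K$ be an algebraic closure of $k(Z)$, and $\eta\in Z(K)$ the geometric generic point. We fix coordinates at $\eta$.

A \emph{branch} of $Z$ at $x\in Z(k)$ is a quotient $D$ of $\wh\cO_{Z,x}$ by a minimal prime. It has dimension $\dim Z$. Once coordinates at $x$ are chosen, \ref{teich} applies to $D$. The map $\cO(Z)\to D$ is injective by flatness of completion, and we extend it to an embedding $K\subset\Omega$.

\begin{lem}\label{compare}
There are coordinates at $x$ such that, in $W(\Omega)[[q-1]]$,
\begin{equation}\label{formula}
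f_\eta(q)=f_x([b]q)\qquad\text{for all }f\in A .
\end{equation}
\end{lem}

We call such coordinates \emph{adapted} to $D$.

\begin{proof}
Start with any coordinates at $x$. The homomorphism $f\mapsto f_x([b]q)$ commutes with $\phi$, and modulo the maximal ideal it is $\eta\colon A\to\Omega$. So it extends to a continuous $W(K)$-algebra map from the completion of $A\otimes_WW(K)$ at $\eta$, and this extension still commutes with $\phi$. In other words,
\[
f_x([b]q)=f_\eta(u_1,\dots,u_N),\qquad \phi(u_i)=u_i^p,
\]
for certain $u_i\in W(\Omega)[[q-1]]$ congruent to $1$ modulo the maximal ideal.

The constant term $a$ of $u_i$ satisfies $\sigma(a)=a^p$. It is therefore a Teichm\"uller element, and so $a=1$. Expand $\log u_i=\sum_\alpha c_\alpha(\log q)^\alpha$ over $W(\Omega)[1/p]$. Then
\[
p^{|\alpha|}\sigma(c_\alpha)=p\,c_\alpha .
\]
Comparing valuations gives $c_\alpha=0$ unless $|\alpha|=1$. If $|\alpha|=1$, then $c_\alpha$ is fixed by $\sigma$ and is a coefficient of $u_i$, so it lies in $\BZ_p$. Hence $u=q^\gamma$ for some $\gamma\in\mathrm M_N(\BZ_p)$.

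Choose $f_1,\dots,f_N\in A$ with $f_{i,x}\equiv q_i$ modulo $\fm_B^2$. The Jacobian determinant of the $f_{i,x}$ is a unit, and hence so is that of the series $f_{i,x}([b]q)=f_{i,\eta}(q^\gamma)$. By the chain rule, $\det\gamma$ is a unit. Now take $q^\gamma$ as new coordinates at $x$.
\end{proof}

Let $R$ be the smallest perfect $k$-subalgebra of $K$ such that $f_\eta\in W(R)[[q-1]]$ for all $f\in A$. The constant terms show that $R\supset\cO(Z)$. For a $k$-algebra map $y\colon R\to k$, we write $g\mapsto g^y$ for the induced map on power series.

\begin{prop}\label{transfer}
Let $D$ be a branch of $Z$ at $x$, and use coordinates adapted to $D$.

(1) There is a map $y\colon R\to k$ that extends $x\colon\cO(Z)\to k$ and satisfies $f_\eta^y=f_x$ for all $f\in A\otimes_W\Fo$.

(2) Let $f\in A\otimes_W\Fo$, and let $h\in(1+\fm_E)^N$ with $E/F$ finite. Then $f_\eta(h)=0$ if and only if $f$ vanishes on $h\fT_D$.
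\end{prop}

\begin{proof}
(1) By \eqref{formula}, $R$ lies in the perfection of $D$ inside $\Omega$. Let $y$ be the restriction of the residue map of that local ring.

(2) Put $g(q)=f_x(hq)\in B\otimes_W\Eo$. By \eqref{formula}, $f_\eta(h)=g([b])$. As $\Eo$ is free over $W$, this is zero exactly when $g\in\fp\otimes_W\Eo$, with $\fp$ as in Lemma \ref{torus}.
\end{proof}

\section{Teichm\"uller points and linearity}\label{linearity}

Here we prove the two linearity theorems. A reader interested only in Theorem \ref{main} can go directly to Section \ref{zeros}.

\subsection{Proof of Theorem \ref{AL}}

The coordinate rings of the affine opens of $\fV$ are excellent \cite{Val}. On each affine open, form the reduced union of the $\Fo$-flat irreducible components of a given dimension. By excellence, this construction commutes with restriction and with completion at closed points. It therefore defines a closed formal subscheme of $\fV$. Since $\xi\fT$ is integral and flat, it factors through one of these subschemes, which equals $\fV$ by minimality. So there is an $s$ such that every $\fV_z$ is reduced, flat, and of pure dimension $s+1$.

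Let $\phi_i\colon\fU_\Fo\to\fU$ be the projection followed by $\phi^i$. It is finite, and it is the identity on underlying spaces. Choose $m$ with $\xi^{p^m}=1$. For $i\ge m$, the schematic image of $\xi\fT$ in $\fX_x$ under $\phi_i$ is $\fT$, by (ST2). Hence the schematic image $\fW=\phi_i(\fV)$ is that of $\fT\to\fU$, and does not depend on $i\geq m$. By finiteness, $\dim\fW=s+1$.

Let $z\in\fV(k)$ and $B=\wh\cO_{\fX,z}$. Let $\fP\subset B\otimes_W\Fo$ be the prime ideal of an irreducible component of $\fV_z$. We must show that $\fP$ defines a torsion translate of a subtorus. The primes
\[
\fp_i=\{g\in B:\phi^ig\in\fP\},\qquad i\ge m,
\]
do not contain $p$, and they define subschemes of $\fW_z$ of dimension $s+1$. So there are only finitely many of them. Their intersection $\fa$ is stable under $\phi$, and $B/\fa$ has no $p$-torsion. Hence $\fa$ is stable under
\[
\delta(g)=(\phi g-g^p)/p .
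\]

Let $D$ be a quotient domain of $B/(\fa,p)$ of dimension $s$. For every $g\in\fa$, the element $g([b])\in W(\Omega)$ has positive valuation. If this valuation were finite, replacing $g$ by $\delta(g)$ would lower it by exactly one, and this cannot go on forever. Thus $\fa$ vanishes on $\fT_D$, and therefore so does some $\fp_i$. Since $\fT_D\supset\Spf D$, we have $\dim\fT_D\ge s+1$. So $\fp_i$ is the ideal of $\fT_D$.

In suitable coordinates, $\fp_i=(q_1-1,\dots,q_c-1)$. Then $\fP$ contains $q_j^{p^i}-1$ for $j\le c$. These equations define a finite union of torsion translates of $\fT_D$, each of dimension $s+1$. Hence $\fP$ is the ideal of one of them. \qed

\subsection{Proof of Theorem \ref{spread}}

By quasi-projectivity, we may work in an affine open that contains $x$ and $z$ and in which $\fV$ is closed. We apply \ref{generic} to $Z=(\fV_k)_{\mathrm{red}}$. Put $s=\dim Z$. By flatness, $\fV$, $\fV_x$ and $\fV_z$ have dimension $s+1$.

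(1) Suppose that $h\fT\subset\fV_x$ has dimension $s+1$. Then $\fT_k=\Spf D$ for a branch $D$ of $Z$ at $x$. A character that is trivial on $\fT$ takes the value $1$ at $[b]$. So $\fT_D\subset\fT$, and equality holds by dimension.

Let $D'$ be any branch at $z$. Identify $\fX_x$ with $\fX_z$ by means of coordinates adapted to $D$ and to $D'$. Applying Proposition \ref{transfer}(2) at both points, we get, for every $h'$,
\begin{equation}\label{move}
h'\fT\subset\fV_x\iff h'\fT_{D'}\subset\fV_z .
\end{equation}
Since $\dim\fT_{D'}\ge s+1$, the case $h'=h$ proves (1).

We may also take $h'=ht$ for any $t\in\fT(\oFo)$. So $\fV_z$ contains a translate of the subtorus generated by $\fT$ and $\fT_{D'}$. By dimension, $\fT_{D'}=\fT$ and $\Spf D'=\fT_k$ under our identification.

(2) Let $\mu$ be the length of $\fV_k$ at its generic point. The completions of $Z$ are reduced, so $\fV_{k,x}$ and $\fV_{k,z}$ have length $\mu$ at each of their generic points.

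Write $\fV_x=\bigcup_jh_j\fT_j$. Let $\fT$ be one of the $\fT_j$ of dimension $s+1$, and let $\fW$ be the union of those $h_j\fT_j$ with $\fT_j=\fT$. The other members do not contain $\fT_k$, so $\fW_k$ has generic length $\mu$. For each branch $D'$ at $z$, \eqref{move} gives a copy $\fW_{D'}\subset\fV_z$ of $\fW$. By comparing lengths, its special fiber agrees with $\fV_{k,z}$ at the generic point of $D'$.

Let $I\subset C=\wh\cO_{\fV,z}$ be the ideal of $\bigcup_{D'}\fW_{D'}$. Since $C/I$ is flat over $\Fo$, the module $I/\varpi I$ is an ideal of $C/\varpi$. It vanishes at all generic points, and $C/\varpi$ has no embedded primes. Hence $I/\varpi I=0$, and $I=0$ by Nakayama's lemma. \qed

\section{Approximate zeros}\label{zeros}

In \ref{two} and \ref{limit}, $R$ is any perfect $k$-algebra that is a domain. Put $W_F(R)=W(R)\otimes_W\Fo$. Each element of this ring is uniquely a sum $\sum_{i\ge0}[a_i]\varpi^i$ with $a_i\in R$. A sequence of $k$-algebra maps $y_n\colon R\to k$ is \emph{generic} if every nonzero $r\in R$ satisfies $y_n(r)\ne0$ for all large $n$.

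\subsection{Two lemmas}\label{two}

The first lemma produces many Galois conjugates.

\begin{lem}\label{kummer}
Assume that $\mu_{p^2}\subset F$. Let $h\in(\ol F{}^\times)^N$ have order $p^m>1$ modulo $(F^\times)^N$. Then there is $\lambda\in\BZ_p^N\setminus p\BZ_p^N$ such that, for every $\zeta\in\mu_{p^m}$, the point
\[
h\zeta^\lambda=h\cdot(\zeta^{\lambda_1},\dots,\zeta^{\lambda_N})
\]
is conjugate to $h$ over $F$.
\end{lem}

\begin{proof}
Choose $\tau\in\Gal(\ol F/F)$ that moves $h^{p^{m-1}}$. Then $\xi=\tau(h)/h$ has order exactly $p^m$, so it generates a group of the form $\{\zeta^\lambda:\zeta\in\mu_{p^m}\}$. We have $\tau(\xi)=\xi^u$ for an integer $u\equiv1\bmod p^2$, and hence
\[
\tau^j(h)=h\,\xi^{1+u+\dots+u^{j-1}} .
\]
The exponent has the same $p$-adic valuation as $j$. So the orbit of $h$ under $\tau$ has $p^m$ elements, and it fills the coset $h\langle\xi\rangle$.
\end{proof}

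The second lemma will bound the number of zeros in a family of power series.

\begin{lem}\label{dickson}
Let $c_0,c_1,\ldots\in W_F(R)[[t_1,\dots,t_s]]$. There are an integer $\ell$ and a nonzero $r\in R$ such that, for every $k$-algebra map $y\colon R\to k$ with $y(r)\ne0$, all the $c_m^y$ lie in the ideal $(c_0^y,\dots,c_\ell^y)$ of $\Fo[[t_1,\dots,t_s]]$.
\end{lem}

\begin{proof}
Every series is uniquely a sum $\sum_\nu[a_\nu]\varpi^{\nu_0}t_1^{\nu_1}\cdots t_s^{\nu_s}$, and the graded ring for the ideal $(\varpi,t)$ is a polynomial ring over $R$. Order the monomials in $\varpi,t_1,\dots,t_s$ by total degree, and then lexicographically. The leading term of a nonzero series is its first nonzero term.

Let $J$ be the ideal generated by all the $c_m$. Monomial ideals are finitely generated. So there are finitely many nonzero $g_i\in J$ such that the leading monomial of any nonzero element of $J$ is divisible by that of some $g_i$. Let $r\in R$ be the product of their leading coefficients. Choose $\ell$ so that all the $g_i$ lie in $J_\ell=(c_0,\dots,c_\ell)$.

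For $0\ne g\in J$, we can subtract a multiple of some $g_i$ from $[r]g$ so as to get zero or an element of $J$ with a later leading monomial. There are finitely many monomials of each degree. By repetition, for every $e$ there is a $j$ with
\[
[r]^jg\in J_\ell+(\varpi,t)^e .
\]
If $y(r)\ne0$, this gives $g^y\in(c_0^y,\dots,c_\ell^y)+(\varpi,t)^e$ for all $e$. Krull's intersection theorem in $\Fo[[t_1,\dots,t_s]]$ finishes the proof.
\end{proof}

\subsection{From approximate zeros to an exact zero}\label{limit}

Fix a finite-dimensional $\BQ_p$-subspace $L\subset\ol F$, and consider the $\BZ_p$-module
\[
\Lambda=\{a\in1+\fm_{\ol F}:\log a\in L\}.
\]

\begin{prop}\label{exact}
Let $I$ be a subset of $W_F(R)[[q_1-1,\dots,q_N-1]]$, and let $(y_n)$ be a generic sequence. Suppose that $h_n\in\Lambda^N$ satisfy
\[
g^{y_n}(h_n)\to0\qquad\text{for every }g\in I.
\]
Then there is $h\in\Lambda^N$ with $g(h)=0$ for every $g\in I$.
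\end{prop}

\begin{proof}
Enlarge $F$ so that it contains $L$ and $\mu_{p^2}$. For $a\in\Lambda$ and large $m$, we have $a^{p^m}=\exp(p^m\log a)\in F$. So $h_n$ has finite order $p^{m_n}$ modulo $(F^\times)^N$. We argue by induction on $N$, and pass to subsequences freely.

\emph{Case 1: the $m_n$ are bounded, say by $m$.} This includes the case $N=0$. Let $\Lambda_m=\{a\in\Lambda:a^{p^m}\in F\}$. As $F$ is discretely valued, $\log\colon\Lambda_m\to L$ has finite kernel and bounded image. So $\Lambda_m$ is a finitely generated $\BZ_p$-module. It is therefore compact and contained in a finite extension $E$ of $F$. We may assume that $h_n\to h\in\Lambda_m^N$.

Let $g\in I$. The series $g^{y_n}$ have integral coefficients, so $g^{y_n}(h)\to0$. Write $g(h)=\sum_i[a_i]\varpi_E^i$ in $W_E(R)$. If there were a first nonzero coefficient $a_i$, genericity would give $|g^{y_n}(h)|=|\varpi_E|^i$ for all large $n$. Hence $g(h)=0$.

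\emph{Case 2: $m_n\to\infty$.} Let $\lambda^{(n)}$ be the vector that Lemma \ref{kummer} attaches to $h_n$. We may assume that $\lambda^{(n)}\to\lambda\in\BZ_p^N\setminus p\BZ_p^N$. For a fixed $\zeta\in\mu_{p^\infty}$ and all large $n$, the point $h_n\zeta^\lambda$ is then conjugate to $h_n$. Since $g^{y_n}$ has coefficients in $\Fo$, we get $g^{y_n}(h_n\zeta^\lambda)\to0$ for $g\in I$.

A change of coordinates in $\GL_N(\BZ_p)$ preserves $\Lambda^N$, so we may assume that $\lambda=(1,0,\dots,0)$. Write $h_n=(a_n,h_n')$ with $h_n'\in\Lambda^{N-1}$. Fix $g\in I$ and put $G_n(t)=g^{y_n}(1+t,h_n')$. We have shown that
\begin{equation}\label{small}
G_n(\zeta a_n-1)\to0\qquad\text{for every }\zeta\in\mu_{p^\infty}.
\end{equation}
Let $\|G_n\|$ be the largest absolute value of a coefficient of $G_n$. We claim that $\|G_n\|\to0$.

Apply Lemma \ref{dickson} to the coefficients of $g$ as a series in $q_1-1$. It gives an $\ell$ such that, for all large $n$, the value $\|G_n\|$ is attained in degree at most $\ell$. By Weierstrass preparation over $F(h_n)^\circ$, we have
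\[
|G_n(t)|=\|G_n\|\prod_i|t-t_{n,i}|\qquad\text{for }|t|<1,
\]
with at most $\ell$ factors. Fix $\ell+1$ elements $\zeta\in\mu_{p^\infty}$ with mutual distances at least $\rho$, where $0<\rho\le1$. Each $t_{n,i}$ is at distance less than $\rho$ from at most one of the points $\zeta a_n-1$. So at least one of these $\ell+1$ points satisfies
\[
|G_n(\zeta a_n-1)|\ge\rho^\ell\|G_n\| .
\]
The claim now follows from \eqref{small}.

In particular, $g^{y_n}(1,h_n')=G_n(0)\to0$ for every $g\in I$. By induction, the series $g(1,q_2,\dots,q_N)$ have a common zero $h'\in\Lambda^{N-1}$. Take $h=(1,h')$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By (ST3), we can choose $L$ so that $q(P)\in\Lambda^N$ for every $P\in\Gamma$ and all coordinates $q$ at the reduction of $P$. Restrict to an affine open $\Spf A$ containing $x$ in which $\fV$ is closed, and let $\fa\subset A\otimes_W\Fo$ be the ideal of $\fV$.

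Let $Z$ be an irreducible component of $Z_0$ through $x$, and let $\eta$ and $R$ be as in \ref{generic}. For small $\ep$, $Z$ is a component of $Z_\ep$. So the points of $Z$ that are reductions of points of $\fV_\ep\cap\Gamma$ are dense in $Z$. List the nonzero elements of the countable ring $\cO(Z)$ as $s_1,s_2,\dots$. For each $n$, choose $P_n\in\fV_{1/n}\cap\Gamma$ whose reduction $x_n$ lies in $Z$ and is not a zero of $s_1\cdots s_n$.

Choose a branch of $Z$ at $x_n$ and coordinates adapted to it. Put $h_n=q(P_n)\in\Lambda^N$, and let $y_n\colon R\to k$ be given by Proposition \ref{transfer}(1). A nonzero element of $R$ is algebraic over $\cO(Z)$, so it divides some $s_i$ in $R$. Hence the sequence $(y_n)$ is generic. For $f\in\fa$, we have
\[
f_\eta^{y_n}(h_n)=f_{x_n}(h_n)=f(P_n)\to0 .
\]
By Proposition \ref{exact}, there is $h\in\Lambda^N$ with $f_\eta(h)=0$ for all $f\in\fa$. By Lemma \ref{torus} and Proposition \ref{transfer}(2), every branch $D$ of $Z$ at $x$ satisfies, in coordinates adapted to it,
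\[
\Spf D\subset h\fT_D\subset\fV_x .
\]

Finally, $Z_{0,x}$ is reduced, so it is the union of the finitely many $\Spf D$ as $Z$ and $D$ vary. This gives the required inclusions. If $x$ is not isolated in $Z_0$, then each $D$ has positive dimension, and so each $\fT_D$ is nontrivial. \qed

\end{document}
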